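\documentclass{amsart}
\usepackage{amssymb}
\newcommand\Op{\operatorname{Op}}
\newcommand\Crit{\operatorname{Crit}}
\newcommand\supp{\operatorname{supp}}
\newcommand\Ran{\operatorname{Ran}}
\newcommand\Div{\operatorname{div}}
\newcommand\WFsc{\operatorname{WF}_{\mathrm{sc}}}
\newcommand\dCI{\dot C^\infty}
\newcommand\Eess{E^0_{\mathrm{ess}}(\lambda)}
\newcommand\Epp{E_{\mathrm{pp}}(\lambda)}
\newcommand\cA{\mathcal A}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cH{\mathcal H}
\newcommand\cL{\mathcal L}
\newcommand\cN{\mathcal N}
\newcommand\cO{\mathcal O}
\newcommand\cU{\mathcal U}
\newcommand\bE{\mathbb E}
\newcommand\ep{\epsilon}
\newcommand\pa{\partial}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
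\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Potentials of order zero with degenerate critical points]
{Asymptotic completeness for symbolic potentials of order zero with
degenerate critical points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35P25, 81U05}
\keywords{scattering metrics, degree zero potentials, asymptotic
completeness, \L ojasiewicz inequality}

\begin{abstract}
Asymptotic completeness at fixed non-critical energy is proved for
$\Delta+V$ on a manifold with a scattering metric, where $V$ is smooth up
to the boundary, without assuming that its boundary value $V_0$ is Morse.
In dimensions two and three no condition on $V_0$ is needed. In higher
dimensions the result covers every $V_0$ which is real analytic,
Morse--Bott, or has isolated critical points, and every smooth $V_0$
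outside an explicit bounded set of energies. Outgoing solutions are
asymptotic to explicit WKB states, whose amplitudes parameterize the
eigenspace unitarily. A set of critical directions carries a quantum
channel exactly when it attracts a set of classical trajectories of
positive measure.
\end{abstract}
\maketitle

\renewcommand{\theequation}{I.\arabic{equation}}
\renewcommand{\thelemma}{I.\arabic{lemma}}
\section*{Introduction}

The scattering theory of $\Delta+V$ on $\mathbb R^n$, with $V$ homogeneous
of degree zero near infinity, goes back to Herbst \cite{He}, who found that
states escape along critical directions of the restriction $V_0$ of $V$ to
the sphere. Agmon, Cruz-Sampedro and Herbst \cite{ACH} obtained an
eigenfunction expansion at high energies, with no assumption on the
critical points. For Morse $V_0$, Herbst and Skibsted proved completeness
in certain energy ranges \cite{HS1} and showed that only minima carry
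channels \cite{HS2}. Hassell, Melrose and Vasy \cite{HMV1} treated
scattering metrics in dimension two. They showed, again for Morse $V_0$,
that at each non-critical energy the leading asymptotics at the minima
identify the eigenspace unitarily with a sum of $L^2$ spaces. In
\cite{HMV2} they extended this to Morse $V_0$ in all dimensions, outside a
finite set of thresholds. Mikami \cite{Mi} allows degenerate critical
points, with finitely many critical values, but compares $\Delta+V$ with a
reference operator containing the same potential, whose asymptotics are not
described.

In this paper we prove the $L^2$ completeness theorem of \cite{HMV1,HMV2}
for degenerate $V_0$. The critical set may be a manifold or a Cantor set,
and trajectories are not required to converge. No normal form is used, so
resonances need no separate treatment. Channels are no longer confined to
minima: an inflection point, for instance, carries one.

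\medskip

We now state the results. Let $X$ be a compact manifold with boundary $Y$,
$\dim X\ge2$, let $g$ be a scattering metric \cite{Me}, and let
$V\in C^\infty(X)$ be real. Put $P=\Delta+V$ and $V_0=V|_Y$. By
\cite[Proposition 2.1]{JS} there is a collar on which
$g=dr^2+r^2g_Y(1/r)$, up to terms vanishing to infinite order at $Y$.
Norms and Hessians on $Y$ refer to $g_Y(0)$. Throughout,
\[
h=1/r=e^{-t}.
\]
On the collar we identify a function $u$ with the family of half-densities
$u(t)=u\,|dg/dr|^{1/2}$ on $Y$.

Fix an energy $\lambda>\min V_0$ which is not a critical value of $V_0$.
Let $\dCI(X)$ be the space of functions vanishing to infinite order at $Y$
and $\Epp$ the $L^2$ eigenspace. For $f\in\dCI(X)$ orthogonal to $\Epp$ set
\begin{equation}\label{eq:u}
u_\pm=(P-\lambda\mp i0)^{-1}f,\quad u=u_+-u_-,\quad
B(u,u)=2\Im\langle u_+,f\rangle .
\end{equation}
Then $B$ is an inner product on these eigenfunctions $u$. We denote the
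completion by $\Eess$; this is the Hilbert space of
\cite[Section 12]{HMV1}.

The outgoing classical dynamics takes place on
$\Sigma_+=\{|\mu|^2+V_0<\lambda\}\subset T^*Y$. With
$\nu=(\lambda-V_0-|\mu|^2)^{1/2}$, it is the flow of the vector field
$W=H_{-\nu}-\mu\cdot\pa_\mu$, that is,
\begin{equation}\label{eq:flow}
\dot y=\mu/\nu,\qquad \nabla_t\mu=-\mu-dV_0/2\nu .
\end{equation}
The zeros of $W$ form the compact set
$\Crit=\{dV_0=0,\ V_0<\lambda\}$, regarded as a subset of the zero section.
Let $\cN\subset\Crit$ be the closed set of points $z$ near which no
\L ojasiewicz inequality
\begin{equation}\label{eq:Loj}
|V_0-V_0(z)|^{1-\theta}\lesssim|dV_0|,\qquad 0<\theta\le\tfrac12,
\end{equation}
holds. A \emph{cell} is a connected component of $\cN$ or a point of
$\Crit\setminus\cN$, and $\cC$ is the set of cells. By Sard's theorem $V_0$
is constant on each cell. We shall see that every trajectory tends to a
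single cell. For $z\in\Crit$ let $l(z)$ be the number of eigenvalues of
$V_0''(z)$ which are at least $\frac12(\lambda-V_0(z))$. Our only hypothesis
is
\begin{equation}\label{eq:H}
l\text{ is constant on each cell.}\tag{H}
\end{equation}

A channel is built on a submanifold $Z\subset Y$ of codimension $l$, with
transversal bundle $N$. The classical flow provides diffeomorphisms
$\kappa_t$ of $Z$, sections $s_t$ of $N$ and phases $\Phi_t$. To
$\psi\in L^2(N)$ we associate the WKB state
\begin{equation}\label{eq:J}
(J(t)\psi)(z,s)=e^{ir\Phi_t(z,s)}\,r^{l/4}\,
(\cU(t)\psi)\bigl(z,r^{1/2}(s-s_t(z))\bigr).
\end{equation}
Here $\cU(t)$ is transport along $\kappa_t$, composed with the metaplectic
operator of the linearized flow in the fibres; see \eqref{eq:cU}.

\begin{thm}[Asymptotic completeness at energy $\lambda$]\label{thm:AC}
Assume \eqref{eq:H}. There are finitely many channels
$(Z_\alpha,N_\alpha,J_\alpha)$, Borel sets $K_\alpha\subset Z_\alpha$ and a
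unitary map
\[
M_+=(M_\alpha):\Eess\longrightarrow\bigoplus_\alpha
L^2\bigl(N_\alpha|_{K_\alpha};\,2\nu_\infty\,dz\,d\xi\bigr)
\]
such that, for $u$ as in \eqref{eq:u},
\[
\Bigl\|u_+(t)-\sum_\alpha J_\alpha(t)M_\alpha u\Bigr\|_{L^2(Y)}\to0
\quad\text{as }t\to\infty .
\]
The set $K_\alpha$ labels the trajectories of the channel which tend to a
cell in $I_\alpha$, for a partition $\cC=\bigsqcup I_\alpha$, and
$\nu_\infty$ is the limit of $\nu$ along them.

Hypothesis \eqref{eq:H} holds at every non-critical energy if
\begin{enumerate}
\item $\dim X\le3$, or
\item $V_0$ is real analytic, or Morse--Bott, or has totally disconnected
critical set.
\end{enumerate}
For arbitrary $V_0$ it holds unless, for some $j$, the function
$V_0+2\sigma_j$ takes values both $<\lambda$ and $\ge\lambda$ on one cell,
where $\sigma_j$ is the $j$th eigenvalue of $V_0''$.
\end{thm}

Complex conjugation gives the incoming map $M_-$, and hence a unitary
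scattering matrix $M_+M_-^{-1}$.

\begin{thm}[Quantum and classical channels]\label{thm:channels}
For every smooth $V$ there is a projection-valued measure $\bE$ on $\cC$,
acting in $\Eess$ with $\bE(\cC)=1$, such that
\[
\lim_{t\to\infty}2\Re\langle aD_ru_+(t),u_+(t)\rangle_{L^2(Y)}
=\int_{\cC}a\,dB(\bE u,u)
\]
for all $u$ as in \eqref{eq:u} and all real $a\in C(Y)$ which are constant
on each cell. If \eqref{eq:H} holds and $I\subset\cC$ is Borel, then
$\bE(I)\ne0$ if and only if the points of $\Sigma_+$ whose trajectories
tend to a cell in $I$ form a set of positive Liouville measure.
\end{thm}

When $\dim X\ge4$ and \eqref{eq:H} fails, the proofs still describe the
channels near each cell on which $l$ is constant. We do not know what
happens at the remaining cells. We also treat only leading asymptotics, not
the full expansions and tempered eigenspaces obtained in \cite{HMV1,HMV2}
for Morse potentials.

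Several ingredients are borrowed. The Lyapunov function in
\S\ref{S.Classical}, and its combination with \eqref{eq:Loj}, come from
Haraux and Jendoubi \cite{HJ}. The estimates in \S\ref{S.Slow} are of graph
transform type \cite{HPS}, and Lemma \ref{lem:ac} adapts the usual proof of
absolute continuity of strong stable foliations. Monotone observables are a
standard tool in time-dependent scattering theory \cite{DG}. States of the
form \eqref{eq:J} occur in the theory of the complex germ \cite{Ma} and of
isotropic states \cite{GUW}. The work here is to control them for all time
along a manifold whose curvature may be unbounded in $t$, and to show that
they exhaust the outgoing solutions.

The classical flow is studied in \S\ref{S.Classical} and \S\ref{S.Slow}. In
\S\ref{S.Prop} the eigenvalue equation is reduced to a unitary evolution on
$L^2(Y)$, which is shown to follow classical pseudo-orbits. The asymptotics
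near a cell are derived in \S\ref{S.Out}, and the theorems are proved in
\S\ref{S.AC}.

\renewcommand{\theequation}{\thesection.\arabic{equation}}
\renewcommand{\thelemma}{\thesection.\arabic{lemma}}
\section{Classical problem}\label{S.Classical}

We begin with the assertions about \eqref{eq:H}. The last one restates the
definition. In case (2) every cell is a point, because \eqref{eq:Loj} holds
for analytic functions \cite{Lo} and for Morse--Bott functions. Case (1)
follows from the next lemma, which gives $l=0$ on any cell that is not a
point.

\begin{lemma}
If a cell $C$ is not a point, then $\dim\ker V_0''\ge2$ on $C$.
\end{lemma}

\begin{proof}
Otherwise, near some $z\in C$, the splitting lemma writes $V_0$ as a
nondegenerate quadratic form in $y''$ plus a function of one variable
$y_1$. The critical points then lie on the $y_1$-axis, so the continuum $C$
contains an arc of that axis. At interior points of the arc $V_0$ is
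Morse--Bott, which contradicts $C\subset\cN$.
\end{proof}

From \eqref{eq:flow}, $W\nu=|\mu|^2/\nu$ and
\[
W\langle dV_0,\mu\rangle=\nu^{-1}V_0''(\mu,\mu)-\langle dV_0,\mu\rangle
-|dV_0|^2/2\nu .
\]
Let $\nu_0=\min_{\Crit}\nu>0$ and $m=|\mu|+|dV_0|$. For small $\ep_0>0$,
\begin{equation}\label{eq:Lyap}
\cE=\nu-\ep_0\langle dV_0,\mu\rangle\quad\text{satisfies}\quad
W\cE\gtrsim m^2,\quad|\cE-\nu|\le\nu_0/8 .
\end{equation}
We fix $\ep_0$ so small that the first inequality also holds for nearby
potentials with Hessian bounded by $\sup|V_0''|+1$. In particular the limit
set of every trajectory lies in $\Crit$.

Let $\cA$ be the algebra of smooth functions with compact support in
$\{\cE>\nu_0/2\}$ which are locally constant near $\cN$. A component of the
compact set $\cN$ has arbitrarily small relatively clopen neighbourhoods.
So for each cell $C$ there are $a\in\cA$, with $0\le a\le1$, equal to $1$
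near $C$ and supported arbitrarily close to $C$. Consequently $\cC$, with
the quotient topology, is compact and metrizable, and $\cA|_{\Crit}$ is
dense in $C(\cC)$.

\begin{lemma}\label{lem:phi}
For real $a\in\cA$ there are $\theta>0$ and nondecreasing functions
$\varphi_\ep$, $0<\ep\le1$, vanishing on $(-\infty,\nu_0/2]$, such that
\[
|Wa|\le W\varphi_\ep(\cE)+O(\ep^\theta),\qquad
|\ep\pa_\ep\varphi_\ep|\lesssim\ep^\theta,\qquad
|\varphi_\ep^{(j)}|\lesssim\ep^{-j}.
\]
As $\ep\to0$ they converge to a H\"older continuous function $\varphi_0$.
\end{lemma}

\begin{proof}
The compact set $\Crit\cap\supp da$ misses $\cN$. Hence \eqref{eq:Loj}
holds near it with a single $\theta$, and $\nu$ takes finitely many values
$c_i$ on it. Put
\[
\varphi_\ep'(e)=A\,\chi(e)\Bigl(1+\sum_i
\bigl((e-c_i)^2+\ep^2\bigr)^{(\theta-1)/2}\Bigr),
\]
where $\chi\in C_c^\infty(\nu_0/2,\infty)$ is nonnegative and equals $1$ on
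$\cE(\supp a)$. Only the first inequality needs proof. Near a point $z$ of
the compact set with $\nu(z)=c_i$ we have
$|\cE-c_i|\lesssim|V_0-V_0(z)|+m^2$, so $|\cE-c_i|^{1-\theta}\lesssim m$.
By \eqref{eq:Lyap},
\[
W\varphi_\ep(\cE)\gtrsim\frac{Am^2}{m+\ep^{1-\theta}}\ge A(m-\ep^{1-\theta}).
\]
On the rest of $\supp da$, $m$ is bounded below. Since $|Wa|\lesssim m$, it
suffices to take $A$ large.
\end{proof}

Thus the variation of $a$ along a trajectory is at most the increment of
$\varphi_0(\cE)$. So every $a\in\cA$ converges along trajectories, and each
trajectory tends to one cell.

Fix $\delta\in[\frac14,\frac12)$. A \emph{chain} starting at time $t_0$ is
a curve which follows the flow, except for jumps of size at most $h^\delta$
at the times $t_0+1,t_0+2,\dots$. The jumps change any H\"older function by
a total amount which is $o(1)$ as $t_0\to\infty$.

\begin{lemma}\label{lem:stable}
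Let $O$ be a neighbourhood of a cell $C$ on which $\nu=c$. There are
$\eta>0$ and a neighbourhood $O'\subset O\cap\{|\cE-c|<\eta\}$ of $C$ with
the following property. A chain starting in $O'$ at a sufficiently late
time has $\cE>c+4\eta$ when it first leaves $O$.
\end{lemma}

\begin{proof}
Take $a\in\cA$ supported in $O$ and equal to $1$ near $C$. Choose $\eta$
with $\varphi_0(c+4\eta)-\varphi_0(c-\eta)<\frac12$, and
$O'\subset\{a=1\}$. To leave $O$ the chain must reduce $a$ to $0$, so
$\varphi_0(\cE)$ must increase by at least $1-o(1)$.
\end{proof}

\section{Slow manifolds}\label{S.Slow}

Let $C$ be a cell on which $l$ is constant, and let $c=\nu|_C$. The $l$
largest eigenvalues of $V_0''$ are at least $c^2/2$ on $C$. By compactness
the others are less than $2c^2\rho_0(1-\rho_0)$ for some
$\rho_0\in[\frac14,\frac12)$. Fix
\begin{equation}\label{eq:exp}
\rho_0<\rho_1<\rho<\tfrac12,\qquad\beta=\tfrac12-\rho,\qquad
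\gamma=\beta/20,\qquad\delta=\tfrac12-2\gamma .
\end{equation}

For $y$ near $C$ let $\Pi(y)$ be the spectral projection of $V_0''(y)$ for
its $l$ largest eigenvalues. By the implicit function theorem
$Z=\{\Pi\nabla V_0=0\}$ is, near $C$, a submanifold of codimension $l$
containing $C$, and $TZ=\ker\Pi$ on $C$. Let $N=\Ran\Pi|_Z$, with its metric
connection. We use tubular coordinates $y=\exp_zs$, $s\in N_z$, so that
$\pa_sV_0=0$ on $Z$. The connection identifies a point of $T^*Y$ near $C$
with a pair $(z,p)$, where $p=(s,\sigma,\zeta)\in N_z\oplus N_z\oplus T_z^*Z$.

We now flatten the potential along $Z$ away from $C$. Let $\varrho$ be a
regularized distance to $C$ in $Z$, and shrink $Z$ to $\{\varrho<2\ep\}$.
Put $\chi=\chi_0(\ep\log(\ep/\varrho))$, where $0\le\chi_0\le1$ is smooth,
vanishes on $(-\infty,0]$ and equals $1$ on $[1,\infty)$. Define
\[
\tilde V(z,s)=V_0(z,s)-(1-\chi(z))\bigl(V_0(z,0)-V_0(C)\bigr).
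\]
Then $\tilde V=V_0$ near $C$. Objects built from $\tilde V$ carry a tilde,
and $\tilde\phi_t$ is the flow of $\tilde W$. Points $(z,0)$ with
$z\notin\supp\chi$ are fixed by this flow, as are the points of $C$.

In this section $o(1)$ refers to $\ep\to0$. Since
$|\nabla^j\chi|\lesssim\ep\varrho^{-j}$ for $j=1,2$, the Hessian $A'$ of
$\tilde V|_Z$ is $\chi\nabla^2(V_0|_Z)+o(1)$. Hence $A'$ and
$A''=\pa_s^2V_0(z,0)$ are bounded, and
\[
A'\le2c^2\rho_0(1-\rho_0),\qquad A''\ge c^2/2-o(1).
\]
Write the flow as $\dot z=\cG(z,p)$, $\nabla_tp=\cF(z,p)$. Then
$\cG(z,0)=0$ and $\cF(z,0)=O(\ep)$. For $|p|=O(\ep^{1/2})$ the first
derivatives of $\cG$ and $\cF$ differ by $o(1)$ from those of the system
\begin{equation}\label{eq:lin}
\dot z=\frac\zeta c,\quad\dot\zeta=-\zeta-\frac{d(\tilde V|_Z)}{2c},\quad
\dot s=\frac\sigma c,\quad\dot\sigma=-\sigma-\frac{A''s}{2c}.
\end{equation}
Let $\cF_0$ denote the linear map of $(s,\sigma)$ appearing here. We use the
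norm
\[
\|(s,\sigma)\|^2=|\sigma+\tfrac c2s|^2+
\bigl\langle(\tfrac12A''-\tfrac14c^2+\gamma^2c^2)s,s\bigr\rangle,\qquad
\|p\|^2=\|(s,\sigma)\|^2+|\zeta|^2 .
\]
Under $\cF_0$, $\frac d{dt}\|(s,\sigma)\|^2=-\|(s,\sigma)\|^2
+2\gamma^2c\,s\cdot(\sigma+\frac c2s)$. Therefore
\begin{equation}\label{eq:fast}
\Bigl|\frac d{dt}\log\|(s,\sigma)\|+\frac12\Bigr|\le\frac\gamma2+o(1).
\end{equation}
The dependence of the norm on $z$ contributes only $o(1)$, because
$\dot z=o(1)$.

\begin{lemma}\label{lem:graph}
Let $\ep$ be small and let $G_0$ be a compactly supported section
$z\mapsto p$ which is sufficiently small in $C^1$. For all $t\ge0$,
$\tilde\phi_t$ maps its graph to the graph of a section
$G_t=(s_t,\sigma_t,\zeta_t)$ with $\|G_t\|\le\frac12\ep^{1/2}$. The induced
maps $\kappa_t$ of $Z$ are diffeomorphisms, generated by $b=\cG(z,G_t)$.
Moreover:
\begin{enumerate}
\item $\nabla(s_t,\sigma_t)$ is small, and $\nabla b\ge-\rho$ as a quadratic
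form;
\item along any trajectory in $\{\|p\|\le\ep^{1/2}\}$, $\|p-G_t(z)\|$
decreases at exponential rate at least $\frac12-\gamma$;
\item $|\nabla^jG_t|\le C_jh^{-(j-1)\rho}$ for all $j\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:lin} and \eqref{eq:fast},
$\frac d{dt}\|p\|\le-\frac14\|p\|+O(\ep)$, which bounds $G_t$. As long as
the graph persists,
\begin{equation}\label{eq:G}
\pa_tG+\nabla_bG=\cF(z,G).
\end{equation}
Put $\Gamma=\nabla(s_t,\sigma_t)$, and split $\Xi=\nabla\zeta_t$ into its
symmetric and antisymmetric parts $\Xi_s+\Xi_a$. Differentiate \eqref{eq:G}.
While $\nabla G$ is bounded by a fixed constant we have
$\nabla b=\Xi/c+o(1)$ and, along the curves of $b$,
\begin{align*}
\dot\Gamma&=\cF_0\Gamma-\Gamma\Xi/c+o(1),\\
\dot\Xi_a&=-\Xi_a-(\Xi_s\Xi_a+\Xi_a\Xi_s)/c+o(1),\\
\dot\Xi_s&=-\Xi_s-(\Xi_s^2+\Xi_a^2)/c-A'/2c+o(1).
\end{align*}
Suppose $-\rho_1c\le\Xi_s\le C_0$, with $C_0$ large and fixed. The first two
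equations contract, at rates at least $\frac12-\gamma-\rho_1$ and
$1-2\rho_1$, so $\Gamma$ and $\Xi_a$ remain small. On an eigenvector of
$\Xi_s$ with eigenvalue $-\rho_1c$, the form $\dot\Xi_s$ is at least
$c\rho_1(1-\rho_1)-c\rho_0(1-\rho_0)$ up to a small error, hence positive.
At the eigenvalue $C_0$ it is negative. So the bounds on $\Xi_s$ persist.
It follows that $\kappa_t$ stays a local diffeomorphism. It is the identity
outside a fixed compact set and is homotopic to the identity, so it is a
diffeomorphism. This gives existence for all $t$, and (1).

The difference $p-G_t(z)$ solves a linear equation whose matrix is an
average of $\cL=\pa_p\cF-\nabla G\,\pa_p\cG$. Up to a small error
$\cL=\cF_0\oplus(-1-\Xi/c)$. Now (2) follows from \eqref{eq:fast} and
$1-\rho>\frac12$.

For (3), differentiate \eqref{eq:G} $j\ge2$ times. In the terms containing
$\nabla^jG$, either $\cL$ acts on its values or $-\nabla b$ acts on one of
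its $j$ indices. These give growth at rate at most
$j\rho-\frac12+\gamma<(j-1)\rho$. Each remaining term is a bounded multiple
of a product of derivatives $\nabla^{j_i}G$, with $j_i<j$ and
$\sum(j_i-1)\le j-1$. By induction it is $O(h^{-(j-1)\rho})$, and Gronwall's
inequality gives (3).
\end{proof}

From now on $\ep$ is fixed and $G_0=0$, and $M_t$ denotes the graph of
$G_t$. Let $O_1\subset\{\|p\|<\ep^{1/2}\}$ be a neighbourhood of $C$ on
which $\tilde V=V_0$. Fix a smaller neighbourhood $O\Subset O_1$, and take
$\eta$ and $O'$ from Lemma \ref{lem:stable}.

\begin{lemma}\label{lem:modelchain}
After shrinking $O'$, every $\tilde W$-chain starting in $O'$ at a late time
$t_0$ stays in $\{\|p\|<\ep^{1/2}\}$ over a fixed compact subset of $Z$. It
lies within $C_{t_0}h^\delta$ of $M_t$. Once it has left $O$ it satisfies
$\tilde\cE>c+3\eta$.
\end{lemma}

\begin{proof}
Put $\ell=\|p-G_t(z)\|$. The $G_t$ are uniformly Lipschitz and vanish on
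$C$. So $\ell(t_0)$ is as small as we wish, and a jump changes $\ell$ by
$O(h^\delta)$. By Lemma \ref{lem:graph}(2),
$\ell(t)\le\ell(t_0)e^{-\delta(t-t_0)}+O(h^\delta)$. Outside $\supp\chi$ we
have $G_t=0$ and $|\dot z|\lesssim\ell$, so the chain can move only a short
distance there. Until it leaves $O$ it is a $W$-chain. The last assertion
therefore follows from Lemma \ref{lem:stable} and
$\tilde W\tilde\cE\ge0$.
\end{proof}

Let $I$ be a Borel set of cells contained in $O'$. We write $K(I)$ for the
set of $z\in Z$ such that $\tilde\phi_t(z,0)$ tends to a cell in $I$, and
$\omega(z)$ for that cell. If $Z$ has dimension zero, $dz$ is counting
measure.

\begin{lemma}\label{lem:ac}
The set $K(I)$ is null if and only if the set of points of $\Sigma_+$ whose
$W$-trajectories tend to a cell in $I$ is null.
\end{lemma}

\begin{proof}
Let $G'_t,b',\kappa'_t$ arise from a second small initial section $G'_0$.
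Lemma \ref{lem:graph}(2) gives $|G_t'-G_t|\lesssim h^\delta$. Interpolating
with (3),
\[
|b'-b|\lesssim h^\delta,\qquad
|\Div b'-\Div b|\lesssim h^{(\delta-\rho)/2},\qquad
|d\Div b|\lesssim h^{-\rho}.
\]
By (1), $\kappa_t\kappa_T^{-1}$ has Lipschitz constant $e^{\rho(T-t)}$ for
$t\le T$. Put $\pi_T=\kappa_T^{-1}\kappa'_T$. Since $\rho<\delta$, the maps
$\pi_T$ converge uniformly to a map $\pi$, and
\[
\operatorname{dist}(\kappa_t\pi_Tz,\kappa'_tz)\lesssim e^{-\delta t},
\qquad t\le T.
\]
So the trajectories through $(z,G'_0(z))$ and $(\pi z,0)$ are asymptotic.
Furthermore
\[
\log\det D\pi_T(z)=\int_0^T\bigl(\Div b'(\kappa'_tz)
-\Div b(\kappa_t\pi_Tz)\bigr)\,dt
\]
is uniformly bounded. Hence $\pi_*dz$ is comparable with $dz$, and
$\pi^{-1}K(I)$ is null exactly when $K(I)$ is.

Apply this to $G'_0=\chi_1\sum q_ie_i$ with $q$ small. Here the sections
$e_i$ span every fibre and $\chi_1\in C_c^\infty(Z)$ is positive on
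$\supp\chi$. The map $(z,q)\mapsto(z,G'_0(z))$ is a submersion where
$\chi_1\neq0$, and its image is a neighbourhood of the cells in $I$. Where
$\chi_1=0$ it gives fixed points outside $O_1$. By Fubini's theorem, $K(I)$
is null exactly when the $\tilde W$-basin of $I$ is null in that image.
Finally, a trajectory of either field which tends to a cell in $I$ is
eventually a trajectory of both, and flows preserve null sets.
\end{proof}

\section{Propagation estimates}\label{S.Prop}

We use three facts from \cite[Theorems 3.2--3.4]{HMV1}. Their proofs, in
Section 4 of that paper, rest on the monotonicity of $\nu$ and use neither
the dimension nor the Morse condition.
\begin{enumerate}
\item[(a)] $\Epp$ is a finite dimensional subspace of $\dCI(X)$, and the
limits $u_\pm$ in \eqref{eq:u} exist and are tempered.
\item[(b)] $\WFsc(u_+)$ lies in the part of the characteristic variety where
the radial frequency is at least $\nu_0$.
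\item[(c)] A tempered solution of $(P-\lambda)u=0$ whose scattering
wavefront set has positive radial frequency belongs to $\Epp$.
\end{enumerate}

Let $\Op$ be a semiclassical quantization on half-densities on $Y$ which
agrees in charts with Weyl quantization modulo $O(h^2)$. We use the calculus
of the classes $S_\delta$, the sharp G\aa rding inequality and Egorov's
theorem for bounded times \cite[Chapters 4, 11, 14]{Zw}.

On the collar $P-\lambda=D_r^2-\mathsf B(r)$, up to rapidly decreasing
coefficients. Here $\mathsf B$ is self-adjoint with symbol
$\nu^2-hp_1+O(h^2)$, and $p_1=\pa_x(V+|\mu|^2_{g_Y(x)})|_{x=0}$, $x=1/r$. We
work microlocally near $\{\nu\ge\nu_0/4\}$, and write a prime for $\pa_r$,
which gains a factor $h$. The equation $A^2-iA'=\mathsf B$ can be solved to
all orders, starting from the principal symbol $\nu$. Let $\Theta$ be the
positive square root of $A+A^*$ and put
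$H=-(\Theta A-i\Theta')\Theta^{-1}$. Then
\begin{equation}\label{eq:factor}
D_r^2-\mathsf B=(D_r+A)(D_r-A),\qquad(D_r+H)\Theta=\Theta(D_r-A),
\end{equation}
and $\Theta(H^*-H)\Theta=A^2-A^{*2}-i(A+A^*)'=\mathsf B-\mathsf B^*=0$. So
$H$ is microlocally self-adjoint. Its symbol is $-\nu+hH_1+O(h^2)$, with
$H_1=p_1/2\nu$. Extend it to a self-adjoint operator with compactly
supported symbol, defined for all $t\ge0$. Let $U(T,t)$ be the unitary
propagator of $D_r+H=hD_t+H$. The associated classical flow is that of $W$
on $\{\nu\ge\nu_0/4\}$.

Say that a family $w(t)$ is \emph{carried by} compact sets $K_t$ if, for
some $C_0$, $\Op(a_t)w(t)=O(h^\infty)$ in $C^\infty(Y)$ whenever $a_t$ is
bounded in $S_\delta$ and supported at distance at least $C_0h^\delta$ from
$K_t$.

\begin{lemma}\label{lem:tube}
Let $a\in C_c^\infty(T^*Y)$. Let $K_t$ be the closure of the set of
positions at time $t$ of chains starting in $\supp a$ at time $t_0$. For
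$v\in L^2(Y)$ there is a smooth family $w(t)$, $t\geq t_0$, carried by
$K_t$, with $w(t_0)=\Op(a)v$ and $(hD_t+H)w=O(h^\infty)$ together with all
derivatives. The constants are $O(\|v\|)$, uniformly in $t_0$. In particular
\[
\sup_{t\ge t_0}\|w(t)-U(t,t_0)\Op(a)v\|=O(h(t_0)^\infty)\|v\|.
\]
\end{lemma}

\begin{proof}
Put $t_j=t_0+j$ and $\chi_0=a$. For $j\ge1$ choose $\chi_j\in S_\delta$,
uniformly in $j$, equal to $1$ within $\frac13h(t_j)^\delta$ of the
positions just before the $j$th jump and vanishing beyond twice that
distance. Then $\supp\chi_j\subset K_{t_j}$. Egorov's theorem gives
\[
(1-\Op(\chi_{j+1}))\,U(t_{j+1},t_j)\Op(\chi_j)=O(h(t_j)^\infty).
\]
Set $w_0=\Op(a)v$ and $w_{j+1}=\Op(\chi_{j+1})U(t_{j+1},t_j)w_j$. The errors
are summable, so the $w_j$ are bounded. On $[t_j,t_{j+1}]$ pass from
$U(t,t_j)w_j$ to $U(t,t_{j+1})w_{j+1}$ by a smooth partition of unity in
$t$. These two solutions differ by $O(h^\infty)$, so the resulting family
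has the stated properties.
\end{proof}

Along chains $\cE$ is nondecreasing up to $o(1)$. Hence, if $a$ and $a'$
have compact supports in $\{\cE>e\}$ and $\{\nu_0/2<\cE<e\}$ respectively,
\begin{equation}\label{eq:mono}
\sup_{T\ge t}\|\Op(a')U(T,t)\Op(a)\|=O(h(t)^\infty).
\end{equation}

\begin{prop}\label{prop:obs}
For $a\in\cA$ the strong limit
$a_+=\lim_{t\to\infty}U(0,t)\Op(a)U(t,0)$ exists. There is a
projection-valued measure $\bE$ on $\cC$ with $a_+=\int a\,d\bE$.
\end{prop}

\begin{proof}
We may take $a$ real. Apply Lemma \ref{lem:phi} with $\ep=h^{1/10}$. The
symbols $a^\pm=\varphi_\ep(\cE)\pm a$ lie in $S_{1/10}$ and satisfy
$(\pa_t+W)a^\pm\ge-O(h^{\theta/10})$. By the sharp G\aa rding inequality,
the derivative of $U(0,t)\Op(a^\pm)U(t,0)$ is bounded below by
$-O(h^{\theta/10})$, which is integrable in $t$. A bounded monotone family
of self-adjoint operators converges strongly. So both families converge,
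and so does their difference.

The map $a\mapsto a_+$ is a $*$-homomorphism. Let $\varphi$ be smooth and
nondecreasing, vanishing below $\nu_0/2$, with $\varphi'>0$ on
$\cE(\supp a)$. For each $\ep>0$, \eqref{eq:Lyap} gives
$|a|^2\le\sup_{\Crit}|a|^2+\ep+C_\ep W\varphi(\cE)$. Along a solution, the
expectation of $\Op(W\varphi(\cE))$ is, up to $O(h)$, the derivative of a
bounded function. Hence $\|a_+\|\le\sup_{\Crit}|a|$, and the homomorphism
extends to $C(\cC)$.
\end{proof}

Put $\cH=\Ran\bE(\cC)$.

\begin{prop}\label{prop:red}
The map $u\mapsto\lim_{t\to\infty}U(0,t)\Theta u_+(t)$ extends to a unitary
map of $\Eess$ onto $\cH$.
\end{prop}

\begin{proof}
By (b), $u_+$ is microlocalized at finite frequencies, where operators in
$y$ act as scattering pseudodifferential operators. Moreover $D_r+A$ is
elliptic on $\WFsc(u_+)$. So \eqref{eq:factor} shows that $(D_r-A)u_+$ and
$(D_r+H)\Theta u_+$ are $O(h^\infty)$, and the limit $v$ exists. It lies in
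$\cH$, since $\Theta u_+$ is microlocalized in $\{\nu\ge\nu_0\}$. By Green's
formula
\[
B(u,u)=\lim2\Re\langle D_ru_+,u_+\rangle_{L^2(Y)}
=\lim\|\Theta u_+(t)\|^2=\|v\|^2 .
\]

Conversely let $v\in\cH$, and let $a\in\cA$ equal $1$ near $\Crit$. Apply
Lemma \ref{lem:tube} to $U(t_0,0)v$, with $t_0$ large. The resulting family
$w$ is microlocalized in $\{\cE\ge\nu_0/2\}$. Let $u'$ be $\Theta^{-1}w$,
cut off to large $r$. By \eqref{eq:factor}, $f=(P-\lambda)u'\in\dCI(X)$ and
$\WFsc(u')$ has positive radial frequency. Integration by parts gives
$f\perp\Epp$, and then $u'-u_+\in\Epp$ by (b) and (c). So
$\lim U(0,t)w(t)$ is in the range of the map. As $t_0\to\infty$ this vector
tends to $a_+v=v$.
\end{proof}

\section{Outgoing solutions near a cell}\label{S.Out}

Return to the setting of \S\ref{S.Slow}. Let $\tilde H$ be $H$ plus the
self-adjoint quantization of $\nu-\tilde\nu$, cut off outside a
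neighbourhood of $\{\|p\|\le\ep^{1/2}\}$. Let $\tilde U$ be its propagator.
Then $\tilde H=H$ microlocally on $O_1$, and Lemma \ref{lem:tube} applies
also to $\tilde H$.

Define $S_t$ on $Z$ by $S_0=c$ and
\begin{equation}\label{eq:S}
(\pa_t+\nabla_b+1)S_t=(\tilde\nu+|\mu|^2/\tilde\nu)|_{M_t}.
\end{equation}
The Lie derivative of $\mu\,dy$ along $\tilde W$ is
$d(\tilde\nu+|\mu|^2/\tilde\nu)-\mu\,dy$. Hence $dS_t=\mu\,dy|_{M_t}$. Put
\[
\Phi_t=S_t+\sigma_t\cdot(s-s_t),\qquad
(T_tF)(z,s)=e^{i\Phi_t/h}h^{-l/4}F\bigl(z,h^{-1/2}(s-s_t)\bigr).
\]
The operator $T_t$ is unitary on $L^2(N)$. We identify half-densities on $N$
and on $Y$ by restricting to the tubular neighbourhood. For families carried
by $M_t$ this can be done with a smooth cutoff, at the cost of
$O(h^\infty)$ errors. Here and below, ``carried by $M_t$'' refers to the
part of $M_t$ over a fixed compact subset of $Z$.

The components of $L=(\tilde s,\tilde\sigma,\tilde\zeta)$, where
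\[
\tilde s=s-s_t,\quad\tilde\sigma=\sigma-\sigma_t,\quad
\tilde\zeta=\zeta-\zeta_t-(\nabla\sigma_t)^{\top}\tilde s
+(\nabla s_t)^{\top}\tilde\sigma ,
\]
define $M_t$, and $|L|$ is comparable with the distance to $M_t$. Let $\xi$
be the fibre variable of $F$ and $\nabla$ the horizontal derivative on $N$.
Differentiating $T_tF$ shows that the Weyl quantization $\hat L$ of $L$
satisfies
\begin{equation}\label{eq:Lambda}
T_t^{-1}\hat LT_t=h^{1/2}\Lambda,\qquad
\Lambda=(\cD,-ih^{1/2}\nabla),\quad\cD=(\xi,D_\xi).
\end{equation}

For fixed $(t,z)$, $L$ is an affine function of $p$. Let $q(t,z;L)$ be the
quadratic part of the Taylor series of $-\tilde\nu$ at $L=0$. Define
\begin{gather*}
Q(t,z)=q^w(t,z;\xi,D_\xi,0)+\tfrac14(\xi\cdot D_\xi+D_\xi\cdot\xi)
+H_1(z,G_t(z)),\\
\hat H=-i(\nabla_b+\tfrac12\Div b)+Q .
\end{gather*}
The propagator of $D_t+\hat H$ is
\begin{equation}\label{eq:cU}
(\cU(t)\psi)(\kappa_tz,\cdot)=|\det D\kappa_t(z)|^{-1/2}\,
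\mathcal M(t,z)\psi(z,\cdot).
\end{equation}
Here $\mathcal M(t,z)$ is the unitary propagator of the quadratic
Hamiltonian $Q(t,\kappa_tz)$ in a parallel frame, so it is a metaplectic
operator times a phase. We set $J(t)=T_t\,\cU(t)$, which is \eqref{eq:J}.

\begin{lemma}\label{lem:reduced}
Let $w=T_tF$ be bounded in $L^2$ and carried by $M_t$. Then
\[
T_t^{-1}(D_t+h^{-1}\tilde H)w=(D_t+\hat H+E)F+R,
\]
where, for every word $\Lambda^\alpha$ in the components of $\Lambda$,
\[
\|\Lambda^\alpha F\|\lesssim h^{-2\gamma|\alpha|},\qquad
\|\Lambda^\alpha R\|\lesssim h^{\beta-2\gamma(|\alpha|+1)} .
\]
The operator $E$ is formally self-adjoint and quadratic in $\Lambda$, and
each of its terms contains a factor $h^{1/2}\nabla$. The coefficients of $E$
and $Q$ depend only on $(t,z)$, and their $j$th derivatives in $z$ are
$O(h^{-j\rho})$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:graph}(3) and $\rho<\delta$, the symbol $L$ lies in
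$h^\delta S_\delta$ on $\{|L|\lesssim h^\delta\}$. With \eqref{eq:Lambda}
this gives the bounds on $F$. The same lemma gives the bounds on the
coefficients.

On this set, the symbol of $\tilde H$ equals the second order Taylor
polynomial of $-\tilde\nu$ in $L$, plus $hH_1|_{M_t}$, modulo
$h^{3\delta}S_\delta$. After division by $h$ the remainder has size
$h^{1/2-6\gamma}\le h^\beta$, so it goes into $R$. Next,
\[
T_t^{-1}D_tT_t=D_t+h^{-1}(\pa_t\Phi+\Phi)-h^{-1/2}\pa_ts_t\cdot D_\xi
+\tfrac14(\xi\cdot D_\xi+D_\xi\cdot\xi).
\]
The two middle terms are $h^{-1}$ times a symbol affine in
$(\tilde s,\tilde\sigma)$. Add this symbol to the Taylor polynomial. The
constant term of the sum vanishes by \eqref{eq:S}. The coefficients of
$\tilde\sigma$ and $\tilde s$ are
\[
-\pa_\sigma\tilde\nu-(\pa_t+\nabla_b)s_t\quad\text{and}\quad
(\pa_t+\nabla_b)\sigma_t+\sigma_t-\pa_s\tilde\nu ,
\]
and they vanish because $M_t$ moves with the flow. What remains is
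$b\cdot\tilde\zeta+q(t,z;L)$.

The first term quantizes to $-ih(\nabla_b+\frac12\Div b)$. The quantization
of a term $e(t,z)L_iL_j$ differs from the symmetrized product of $e$,
$\hat L_i$ and $\hat L_j$ by terms of the form $O(h^{1-\rho})\hat L$ and
$O(h^{2-2\rho})$. After conjugation and division by $h$ these become
$O(h^\beta)\Lambda$ and $O(h^{2\beta})$, and they also go into $R$. The
terms of $q$ without $\tilde\zeta$ belong to $Q$, and the others form $E$.
\end{proof}

Write $a_t(z)=a(\tilde\phi_t(z,0))$ for $a\in C_c^\infty(T^*Y)$.

\begin{prop}\label{prop:WKB}
\begin{enumerate}
\item For $\psi\in L^2(N)$, the family $\tilde U(0,t)J(t)\psi$ converges to
a vector of norm $\|\psi\|$, and
\begin{equation}\label{eq:intertwine}
\Op(a)J(t)\psi-J(t)(a_t\psi)\to0 .
\end{equation}
\item If $w$ is bounded, is carried by $M_t$, and satisfies
$(hD_t+\tilde H)w=O(h^\infty)$ in $C^\infty(Y)$, then $w(t)-J(t)\psi\to0$
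for some $\psi\in L^2(N)$.
\end{enumerate}
\end{prop}

\begin{proof}
We let $\hat H$ and $E$ act covariantly on tensor-valued functions, and use
two commutation relations. First, since $\nabla(s_t,\sigma_t)$ is small,
$i[\hat H,\cD]$ equals $(\cF_0+\frac12)\cD$ up to a small linear map. By
\eqref{eq:fast} it produces growth at rate at most $\gamma$. Second,
$i[\hat H,\nabla]$ equals $-(\nabla b)\cdot\nabla$, which produces growth at
rate at most $\rho$, plus a polynomial of degree at most two in $\cD$. This
polynomial comes from $\nabla Q$, $d\Div b$ and curvature, and the $j$th
derivatives of its coefficients are $O(h^{-(j+1)\rho})$.

(1) Since $\|J(t)\|\le1$ we may assume $\psi\in C_c^\infty(N)$. Let
$F=\cU(t)\psi$, which is smooth and Schwartz along the fibres. Put
$n_{k,j}=\|\cD^{\otimes k}\nabla^jF\|$. The commutation relations give
\[
\frac d{dt}n_{k,j}\le(k\gamma+j\rho)n_{k,j}
+C_{k,j}\sum_{i=1}^j\sum_{k'\le k+2}h^{-i\rho}\,n_{k',j-i}.
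\]
By induction on $j$, for all $k$ at once,
\[
n_{k,j}\lesssim h^{-k\gamma-j(\rho+3\gamma)} .
\]
In particular
$\|\hat L^\alpha T_tF\|\lesssim h^{(\delta+\gamma)|\alpha|}$ for all
$\alpha$. Since $|L|^2$ is elliptic where $|L|\ge h^\delta$, it follows that
$T_tF$ is carried by $M_t$. Also $\|EF\|\lesssim h^{\beta-4\gamma}$. By Lemma
\ref{lem:reduced}, $\|(D_t+h^{-1}\tilde H)J(t)\psi\|$ is integrable in $t$.
So the limit exists, and it has norm $\|\psi\|$. Finally,
$a-a(z,G_t(z))\in h^\delta S_\delta$ on $\{|L|\lesssim h^\delta\}$, which
gives \eqref{eq:intertwine}.

(2) Write $w=T_tF$. By Lemma \ref{lem:reduced}, $(D_t+\hat H+E)F=-R$, after
absorbing $O(h^\infty)$ terms in $R$. The bounds of that lemma do not yet
make $EF$ small, so we first improve the estimate for $\nabla F$. Apply
$\nabla$ to the equation, keeping the self-adjoint operator $E$ on the left.
Apart from $(\nabla b)\cdot\nabla F$, the commutators with $\hat H$ and $E$
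give terms $O(h^{-\rho})\Lambda^\alpha F$ with $|\alpha|\le2$, and curvature
terms $O(h^{1/2})\Lambda^\alpha F$ with $|\alpha|\le3$. Moreover
$\|\nabla R\|\lesssim h^{-1/2+\beta-4\gamma}=h^{-\rho-4\gamma}$. Hence
\[
\frac d{dt}\|\nabla F\|\le\rho\|\nabla F\|+O(h^{-\rho-4\gamma}),
\qquad\text{so}\qquad\|h^{1/2}\nabla F\|\lesssim h^{\beta-4\gamma}.
\]
Integrating by parts and using the bound for words of length three,
\[
\|\Lambda\,h^{1/2}\nabla F\|^2\lesssim h^{\beta-4\gamma}h^{-6\gamma}
=h^{\beta/2}.
\]
Thus $\|EF\|\lesssim h^{\beta/4}$, and $\|(D_t+\hat H)F\|$ is integrable.
Therefore $\cU(t)^{-1}F(t)$ converges, and we take $\psi$ to be its limit.
\end{proof}

\section{Asymptotic completeness}\label{S.AC}

It remains to pass from $\tilde U$ to $U$. Solutions may leave $O$, but the
part which does so cannot return to $O'$.

\begin{lemma}\label{lem:compare}
For $a,a'\in C_c^\infty(O')$,
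\[
\sup_{T\ge t}\bigl\|\Op(a)\bigl(U(T,t)-\tilde U(T,t)\bigr)\Op(a')\bigr\|
=O(h(t)^\infty).
\]
\end{lemma}

\begin{proof}
Let $\tilde w$ be given by Lemma \ref{lem:tube} for $\tilde H$, with initial
value $\Op(a')v$ at time $t$. Let $k=k_1k_2(\cE)$, where
$k_1\in C_c^\infty(O_1)$ equals $1$ near $\overline O$, and $k_2$ equals $1$
below $c+2\eta$ and $0$ above $c+\frac52\eta$. By Lemma
\ref{lem:modelchain}, $\supp dk$ comes close to the chains only where
$\cE\ge c+2\eta$. Since $H=\tilde H$ microlocally on $O_1$, the family
$w=\Op(k)\tilde w$ satisfies $(hD_t+H)w=e+O(h^\infty)$, with $e$ bounded and
microlocalized in $\{\cE>c+\frac32\eta\}$. On $O'$ we have $\cE<c+\eta$ and
$k=1$. So Duhamel's formula and \eqref{eq:mono} give
\[
\Op(a)U(T,t)\Op(a')v=\Op(a)\tilde w(T)+O(h(t)^\infty)\|v\| .
\]
The same formula holds with $\tilde U$ in place of $U$, by Lemma
\ref{lem:tube}.
\end{proof}

Choose $a\in\cA$, with $a\ge0$, supported in $O'$ and equal to $1$ near $C$.
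The cells on which $a>0$ form an open neighbourhood $\cO$ of $C$ in $\cC$.

\begin{prop}\label{prop:local}
For Borel $I\subset\cO$, the limit
$\Omega\psi=\lim_{t\to\infty}U(0,t)J(t)\psi$ exists for
$\psi\in L^2(N|_{K(I)})$, and $\Omega$ is a unitary map of this space onto
$\Ran\bE(I)$.
\end{prop}

\begin{proof}
Suppose $\tilde\phi_t(z,0)$ visits $O'$ at arbitrarily late times. By Lemma
\ref{lem:modelchain} it eventually stays in $O$. It is then a
$W$-trajectory and tends to a cell. Hence $a_t$ converges pointwise to a
function $a_\infty$, equal to $a\circ\omega>0$ on $K(\cO)$ and to $0$
elsewhere. By \eqref{eq:intertwine} and dominated convergence,
\begin{equation}\label{eq:ainfty}
\Op(a)J(t)\psi-J(t)(a_\infty\psi)\to0,\qquad\psi\in L^2(N).
\end{equation}

Let $\psi\in L^2(N|_{K(\cO)})$, and let $a'\in C_c^\infty(O')$ equal $1$
near $\supp a$. Then $\Op(a')J(t)\psi-J(t)\psi\to0$. By Lemma
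\ref{lem:compare}, Proposition \ref{prop:WKB}(1) and \eqref{eq:ainfty}, as
$t\to\infty$ and uniformly in $T\ge t$,
\[
\Op(a)U(T,t)J(t)\psi=\Op(a)\tilde U(T,t)J(t)\psi+o(1)
=J(T)(a_\infty\psi)+o(1).
\]
For fixed $t$, $U(0,T)$ applied to the left side converges as $T\to\infty$,
by Proposition \ref{prop:obs}. So $U(0,T)J(T)(a_\infty\psi)$ is Cauchy. The
functions $a_\infty\psi$ are dense in $L^2(N|_{K(\cO)})$, so $\Omega$ exists
there and is isometric. By \eqref{eq:intertwine},
$(a_1)_+\Omega=\Omega\,(a_1\circ\omega)$ for all $a_1\in\cA$. Consequently
$\bE(I)\Omega=\Omega\,1_{K(I)}$.

It now suffices to show that $\Ran\Omega$ contains $a_+^2v$ for every
$v\in L^2(Y)$, since these vectors are dense in $\Ran\bE(\cO)$. Fix a large
$t$. Let $\tilde w$ be given by Lemma \ref{lem:tube} for $\tilde H$, with
initial value $\Op(a)U(t,0)v$ at time $t$. By Lemma \ref{lem:modelchain} it
is carried by the manifolds $M_T$. So Proposition \ref{prop:WKB}(2) gives
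$\tilde w(T)=J(T)\psi+o(1)$ as $T\to\infty$, for some $\psi\in L^2(N)$. By
Lemma \ref{lem:compare} and \eqref{eq:ainfty},
\begin{align*}
a_+U(0,t)\Op(a)U(t,0)v
&=\lim_{T\to\infty}U(0,T)\Op(a)U(T,t)\Op(a)U(t,0)v\\
&=\Omega(a_\infty\psi)+O(h(t)^\infty).
\end{align*}
As $t\to\infty$ the left side tends to $a_+^2v$, and $\Ran\Omega$ is closed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:AC}]
Under \eqref{eq:H} every cell has a neighbourhood $\cO$ as above. Cover the
compact space $\cC$ by finitely many of them, $\cO_1,\cO_2,\dots$. Put
$I_\alpha=\cO_\alpha\setminus\bigcup_{\alpha'<\alpha}\cO_{\alpha'}$ and
$K_\alpha=K(I_\alpha)$. Then $\cH=\bigoplus\Ran\bE(I_\alpha)$. Propositions
\ref{prop:red} and \ref{prop:local} give a unitary map
$u\mapsto(\psi_\alpha)$ of $\Eess$ onto
$\bigoplus L^2(N_\alpha|_{K_\alpha})$, with
$\Theta u_+(t)=\sum J_\alpha(t)\psi_\alpha+o(1)$. The principal symbol of
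$\Theta^{-1}$ is $(2\nu)^{-1/2}$. By \eqref{eq:intertwine} the theorem holds
with $M_\alpha u=(2\nu_\infty)^{-1/2}\psi_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:channels}]
Transfer $\bE$ to $\Eess$ by Proposition \ref{prop:red}, and put
$v(t)=\Theta u_+(t)$. For smooth $a$, and hence for continuous $a$,
\[
2\Re\langle aD_ru_+,u_+\rangle=\langle av(t),v(t)\rangle+o(1).
\]
By Proposition \ref{prop:obs}, $v(t)$ concentrates on $\Crit$, where $a$ is
a uniform limit of elements of $\cA$. This proves the first assertion. Under
\eqref{eq:H}, Proposition \ref{prop:local} shows that
$\bE(I\cap I_\alpha)\neq0$ exactly when $K(I\cap I_\alpha)$ has positive
measure. Lemma \ref{lem:ac} completes the proof.
\end{proof}

\begin{cor}
Let $z\in\Crit$ be an isolated critical point. If $z$ is a local maximum,
then $\bE(\{z\})=0$. If $\dim X=2$ and $z$ is not a local maximum, then
$\bE(\{z\})\ne0$.
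\end{cor}

\begin{proof}
Apply Proposition \ref{prop:local} with $C=\{z\}$ and $\ep$ small. At a
maximum, $l=0$ and $\tilde\nu(y,0)>c$ whenever $y\ne z$ and $\chi(y)>0$.
Since $\tilde\nu$ is nondecreasing, $K(\{z\})=\{z\}$, which is null.

Now let $\dim X=2$, with $z$ not a maximum. If $l=1$, then
$K(\{z\})=Z=\{z\}$. If $l=0$, take $y$ near $z$ on a side where
$V_0>V_0(z)$. The map $\kappa_t$ is increasing and fixes $z$, and
$\tilde V(\kappa_ty)\le\tilde V(y)$. So $\kappa_ty$ stays between $z$ and
$y$, and therefore tends to $z$. Thus $K(\{z\})$ contains an interval.
\end{proof}

For example, take $V_0=\sin^3y$ on the circle and $\lambda>0$,
$\lambda\ne1$. Then both inflection points carry channels, as well as the
minimum.

\end{document}
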